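# Exponentially many ways to shrink: the reversible Von Neumann model beyond replica symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous analysis of Von Neumann's growth model on a fully connected Gaussian network with $n$ reactions per species, a fraction $\phi>0$ of which are reversible. The replica-symmetric formula for the optimal growth rate is exact when $n(1+\phi)\ge1$ and strictly too large at every point of the contracting phase. At a small distance $\epsilon=1-n(1+\phi)$ from the transition, its error is of exact order $\epsilon^3$. The transition in the growth rate is of third order, and a polynomial-time algorithm comes within $O(\epsilon^3)$ of the optimum. Near-optimal expanding solutions are all close to each other. In contrast, a fully reversible network with $1/6\le n<1/2$ has exponentially many near-optimal solutions, at mutual distances that do not vanish as optimality is approached.

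## 1. Introduction

A closed network of reactions can keep running only if each round of production supplies the inputs of the next. Von Neumann [1] asked for the largest factor $\rho^\star$ by which such a network can grow per round. For $N$ irreversible reactions on $M$ species with random coefficients, De Martino and Marsili [2] computed $\rho^\star$ by the replica method and found a transition from contraction to expansion at $n=N/M=1$.

De Martino, Figliuzzi and Marsili [3] allowed a fraction $\phi$ of the reactions to run backwards. They showed that the solution space is convex for $\rho\ge1$ but need not be for $\rho<1$. Their replica-symmetric (RS) calculation, which assumes that one solution survives at optimality, places the transition at $n(1+\phi)=1$. Their simulations deviate slightly from it in the contracting phase and do not settle whether one solution survives there. The review [4] reports the same picture.

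The closest rigorous work concerns perceptrons. Gaussian comparison gives exact answers at positive margin, with spherical [5] or $\ell_1$ [6] normalization. For the spherical perceptron at negative margin, the RS capacity is an upper bound [5], known to be strict for sufficiently negative margins [5, 7]. Replica theory predicts symmetry breaking at all negative margins and relates it to isostaticity, the equality between the numbers of tight constraints and of variables [8]. Variational formulas for Ising and spherical perceptrons have recently been proved (see [9] and the account in [10]), as has an identity for the error in Gaussian comparison [11]. These works do not estimate the RS error in the contracting network, which is a negative-margin problem with $\ell_1$ normalization and sign constraints.

We determine exactly where the formula of [3] holds, and the order of its error near the transition. The starting point, borrowed from the jamming picture of [8], is that the RS solution has more tight constraints than any flux vector can have. We then use a similar excess to prove that there are exponentially many ways to contract. Such "multiple valleys" are known for Gaussian fields and mixed $p$-spin models [12]. Our objective is not a Gaussian field, and the argument is different.

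Section 2 defines the problem, Section 3 contains the estimates, and Section 4 states and proves the three theorems. Section 5 lists what remains open. The Appendix describes the algorithm that supplies the lower bounds.

## 2. The problem and a rigidity property

Reaction $i$ has output and input coefficients
$$a_i^\mu=1+\alpha_i^\mu/\sqrt N,\qquad b_i^\mu=1+\beta_i^\mu/\sqrt N,\qquad \mu=1,\dots,M,$$
where the $\alpha_i^\mu,\beta_i^\mu$ are independent $N(0,1/2)$. This is the Gaussian ensemble of [3] with $k=1$; other variances only rescale the growth rate. The matrix $G=(a_i^\mu-b_i^\mu)$ has independent $N(0,1/N)$ entries. Flux vectors lie in the cone
$$\mathcal C=\{s\in\mathbb R^N:\ s_i\ge0\text{ for the }(1-\phi)N\text{ irreversible }i\}.$$

We fix $0<\phi\le1$ and $n>0$, put $n_{ef}=n(1+\phi)$, and write "whp" for "with probability tending to one as $N\to\infty$". For vectors of any length,
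$$\langle x,y\rangle=\frac1N\sum_jx_jy_j,\qquad \|x\|^2=\langle x,x\rangle,\qquad \|x\|_1=\frac1N\sum_j|x_j|.$$
Let $\mathcal S=\{s\in\mathcal C:\|s\|=1\}$. We write $\Phi$ for the normal distribution function, $\lambda=(2\pi)^{-1/2}$, and $x_\pm=\max(\pm x,0)$. Positive constants $c,C$ do not depend on $N$ and may change between lines.

A flux vector sustains the growth factor $\rho$ if, for every $\mu$,
$$\sum_i\big[(s_i)_+(a_i^\mu-\rho b_i^\mu)+(s_i)_-(b_i^\mu-\rho a_i^\mu)\big]=\frac{1+\rho}2(Gs)_\mu-(\rho-1)\sum_i\frac{a_i^\mu+b_i^\mu}2|s_i|\ \ge0 .$$
Whp all coefficients are $1+o(1)$. The largest admissible value of $2N(\rho-1)/(\rho+1)$ is then $(1+o(1))g(s)$, uniformly in $s$, where
$$g(s)=\frac{\min_\mu(Gs)_\mu}{\|s\|_1},\qquad g^\star=\max_{s\in\mathcal S}g(s). \tag{1}$$
Thus $\rho^\star=1+(g^\star+o(1))/N$. The correction is written $g/\sqrt N$ in [3], but the quantity computed there is (1).

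The *slack vector* of $s\in\mathcal S$ is
$$w(s)=\big(Gs-\min_\mu(Gs)_\mu\mathbf 1,\ |s|\big)\in[0,\infty)^{M+N}.$$
Its zeros are the species without surplus and the inactive reactions. The next lemma implies that it cannot have many more than $N$ entries close to zero.

**Lemma 1 (rigidity).** *For each $\delta>0$ there is $c>0$ such that the following holds whp. Every submatrix $H$ of $G$ or $G^T$ with at least $\delta N$ more rows than columns satisfies $\|Hx-t\mathbf 1\|\ge c\|x\|$ for all $x$ and all real $t$.*

*Proof.* Whp $\|G\|_{op}\le L:=2+n^{-1/2}$. Let $H$ be $r\times l$, and let $\Pi$ project orthogonally to $\mathbf 1$. Take a $c$-net of the Euclidean unit sphere of $\mathbb R^l$ with at most $(3/c)^l$ points. If the claim fails for $H$, then $\Pi Hx$ has Euclidean length at most $(1+L)c$ at some net point. This vector has $r-1\ge\delta N$ independent $N(0,1/N)$ coordinates, so the event has probability at most $(Cc)^{r-1}$, with $C=C(n,\delta)$. The sum over net points and submatrices is at most $C^Nc^{\delta N-1}$, which vanishes for small $c$. ∎

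A consequence is a form of Kashin's decomposition [13], which turns approximate solutions into exact ones.

**Lemma 2 (rounding).** *There is $C$ such that the following holds whp. If $s\in\mathcal C$ and $\|(t\mathbf 1-Gs)_+\|\le\delta$, then some $s'\in\mathcal C$ has $\|s'-s\|\le C\delta$ and $Gs'\ge(t-C\delta)\mathbf 1$.*

*Proof.* Let $G_R$ consist of the reversible columns. Split $p\in\mathbb R^M$ as $p'+p''$, where $p'$ keeps the $\lfloor\phi N/2\rfloor$ entries of largest modulus. Then $\|p''\|^2\le2\|p\|_1^2/\phi$, and Lemma 1 gives $\|G_R^Tp'\|\ge c\|p'\|$. Hence
$$\|p\|\le C\big(\|G_R^Tp\|+\|p\|_1\big).$$
The right side is the support function of $\{G_Ru+v:\|u\|\le C,\ \max_\mu|v_\mu|\le C\}$, so this convex set contains the unit ball. We can therefore write $(t\mathbf 1-Gs)_+=G_Ru+v$ with $\|u\|\le C\delta$ and $\max_\mu|v_\mu|\le C\delta$. Take $s'=s+u$. ∎

## 3. Typical properties of near-optimal solutions: rigorous theory

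### 3.1. The replica-symmetric solution

Let $\xi$ be standard normal. Let $Y=|\xi|$ with probability $\phi$ and $Y=\xi$ otherwise. For $j=0,1,2$, reading $x_+^0$ as $1\{x>0\}$, put
$$A_j(\kappa)=\mathbb E(\xi+\kappa)_+^j,\qquad B_j(z)=\mathbb E(Y+z)_+^j .$$
Integration by parts gives $A_2-\kappa A_1=A_0$ and
$$D(z):=B_2-zB_1=B_0+\Theta,\qquad \Theta=2\phi\lambda z_+ . \tag{2}$$

In the optimal-growth limit $\chi\to0$ of [3], eliminate the parameters $b,t$ and set $m=q^{-1/2}$. Then $\chi$ times the RS entropy becomes $\frac q2[(\sqrt{B_2}-zm)^2-A_2(gm)/n]$. The RS equations are therefore $\mathcal F=\partial_z\mathcal F=\partial_m\mathcal F=0$, where
$$\mathcal F(g,z,m)=\sqrt{B_2(z)}-zm-\sqrt{A_2(gm)/n}. \tag{3}$$
With $\kappa=gm$, they read
$$A_0(\kappa)=nD(z),\qquad \frac{A_2(\kappa)}{A_0(\kappa)}=\frac{D(z)}{B_2(z)},\qquad m=\frac{B_1}{\sqrt{B_2}},\qquad g_{RS}=\frac\kappa m. \tag{4}$$

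These equations have exactly one solution. The ratio $A_2/A_0$ is the second moment of the density proportional to $e^{\kappa x-x^2/2}$ on $x>0$, so it increases from $0$ to $\infty$. The ratio $D/B_2$ decreases from $\infty$ to $0$. Indeed, it equals $A_0(z)/A_2(z)$ for $z\le0$. For $z>0$ it equals $1-(z/\sqrt{B_2})(\sqrt{B_2})'$, and both factors increase to one, because $D>0$ and $\sqrt{B_2}$ is convex. The second equation thus defines a decreasing function $\kappa(z)$ with $\kappa(0)=0$. Since $D$ increases from $0$ to $\infty$, the ratio $n=A_0/D$ decreases from $\infty$ to $0$. It equals $1/(1+\phi)$ at $z=0$. Consequently
$$n_{ef}<1\iff g_{RS}<0\iff\Theta>0 .$$

Expanding at $z=0$, with $\epsilon=1-n_{ef}$, gives
$$\kappa=-z+O(z^2),\qquad \epsilon=4\lambda z+O(z^2). \tag{5}$$
With $\omega=A_1/\sqrt{nA_2}$, equations (4) also give
$$\frac{A_0}{\sqrt{nA_2}}=\sqrt{B_2},\qquad \omega g_{RS}=-z,\qquad \sqrt{B_2}-zm=\sqrt{A_2/n}. \tag{6}$$

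### 3.2. Solutions near the replica-symmetric rate

We use Gordon's inequality [14] in the following form. Let $\xi\in\mathbb R^M$ and $h\in\mathbb R^N$ be independent standard Gaussian vectors. Call $(s,y)\in\mathcal S\times\mathbb R^M$ *admissible* if $\|y-\xi\|\le\langle h,s\rangle$. For a deterministic compact set $T$ of pairs,
$$\mathbb P\big(\exists s:(s,Gs)\in T\big)\le2\,\mathbb P(T\text{ contains an admissible pair}). \tag{7}$$
This is the comparison for $\min_{T}\max_{\|u\|=1}\langle u,Gs-y\rangle$, and it needs no convexity. By monotone convergence it extends to countable unions of compact sets, which covers all sets used below.

**Proposition 3.** *Fix $0<\eta\le1$. Whp $g^\star\le g_{RS}+\eta$, and every $s\in\mathcal S$ with $g(s)\ge g_{RS}-\eta$ has these properties:*

*(a) $|\min_\mu(Gs)_\mu-\kappa|\le C\sqrt\eta$.*

*(b) If $\Theta>0$, the squares of the $\lceil(1+3\Theta/4)N\rceil$ smallest entries of $w(s)$ sum to at most $C\eta N$.*

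*The constant $C$ is independent of $\eta$ and locally bounded in $n$.*

*Proof.* By (7), it suffices to prove these statements for admissible pairs, with $y$ in place of $Gs$. Put $Y_i=|h_i|$ for reversible $i$ and $Y_i=h_i$ otherwise. Let $f=(Y+z)_+$ and $p=(\kappa-\xi)_+$, and let hats denote normalization. By the law of large numbers and (6),
$$\|f\|\to\sqrt{B_2},\quad \|\hat f\|_1\to m,\quad \|p\|\to\sqrt{B_2}-zm,\quad \|\hat p\|_1\to\omega,\quad -\langle\hat p,\xi\rangle\to\sqrt{B_2}.$$

For an admissible pair, set
$$u=\||s|-\hat f\|,\quad r=\|y-\xi\|,\quad r'=\langle\hat p,y-\xi\rangle\le r,\quad \Delta=g_{RS}\|s\|_1-\min_\mu y_\mu .$$
With errors uniform over pairs,
$$\begin{aligned}
r&\le\langle f,|s|\rangle-z\|s\|_1=\sqrt{B_2}\,(1-u^2/2)-z\|s\|_1+o(1),\\
r'&\ge\|\hat p\|_1\min_\mu y_\mu-\langle\hat p,\xi\rangle=\sqrt{B_2}-z\|s\|_1-\|\hat p\|_1\Delta+o(1).
\end{aligned} \tag{8}$$
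Subtracting,
$$\tfrac12\sqrt{B_2}\,u^2+(r-r')\le\|\hat p\|_1\Delta+o(1). \tag{9}$$
We also have $|\|s\|_1-m|\le u+o(1)$.

If $\Delta\le-\eta\|s\|_1$, then (9) forces both $u$ and $\|s\|_1$ to be $o(1)$, contradicting $m>0$. This proves the bound on $g^\star$.

If $\Delta\le\eta\|s\|_1$, then (9) gives $-o(1)\le\Delta\le\eta$ and $u^2+r-r'\le C\eta$. Hence $\|s\|_1=m+O(\sqrt\eta)$, which proves (a). By (8), $r$ and $r'$ both equal $\|p\|+O(\sqrt\eta)$, so
$$\|y-\xi-p\|^2=r^2-r'^2+(r'-\|p\|)^2\le C\eta .$$
The slack vector is thus within $C\sqrt\eta$ of $((\xi-\kappa)_+,\hat f)$. By (2) and (4), the number of zeros of the latter is
$$(A_0/n+1-B_0+o(1))N=(1+\Theta+o(1))N .$$
This proves (b). ∎

### 3.3. Counting optimal vertices

Lemma 1 covers all vectors, but its constant is poor when $\delta$ is small. For an exact optimizer we can do much better.

**Proposition 4.** *Let $\Lambda>0$, $0<\theta<\phi$ and $0<\gamma\le n\theta/e$. For large $N$, outside an event of probability at most*
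$$2N^2e^{\Lambda M}\Big(\frac{e\gamma}{n\theta}\Big)^{\theta N}, \tag{10}$$
*the following holds. If $-\Lambda\le g^\star<0$, then some optimal $s\in\mathcal S$ has at most $(1+\theta)N$ slack entries in $[0,\gamma]$.*

*Proof.* If $g^\star<0$, the set $\{x\in\mathcal C:Gx\ge-\mathbf 1\}$ is a polytope on which the maximum of $\|x\|_1$ is $1/|g^\star|$. Choose a maximizing vertex $x$. Then $s=x/\|x\|$ is optimal and $\|x\|\ge1/\Lambda$.

The vertex is specified by a set $I$ of rows and a set $J$ of columns containing all reversible ones, with $|I|=|J|=l$. Writing $H=G_{IJ}$, we have $x_J=-H^{-1}\mathbf 1$ and $x_{J^c}=0$. Almost surely $x_J$ has no zero entry and no other row is tight, so $w(s)$ has exactly $N$ zeros.

Let $\sigma=\operatorname{sign}x_J$. The Lagrange multipliers $p=-H^{-T}\sigma$ almost surely have no zero entry. Feasibility and optimality require:

1. $x_j>0$ for irreversible $j\in J$;
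2. $p>0$;
3. $\sum_{\mu\in I}p_\mu G_{\mu j}<0$ for $j\notin J$;
4. $(Gx)_\mu>-1$ for $\mu\notin I$.

Now fix $(I,J)$ and define $x,p$ by these formulas. The law of $x_J$ is rotation invariant. Condition 1 thus has probability $2^{-(l-\phi N)}$, independently of the moduli $|x_j|$. Given $H$ with $\|x\|\ge1/\Lambda$, conditions 3 and 4 are independent. Their probabilities are $2^{-(N-l)}$ and at most $\Phi(\Lambda)^{M-l}\le(e^\Lambda/2)^{M-l}$.

For condition 2 we claim that
$$\mathbb P(p>0\mid x)\le l(l+1)2^{-l}. \tag{11}$$
By the Kac–Rice formula, the law of $H$ given $x$ is the Gaussian law conditioned on the linear relation $Hx_J=-\mathbf 1$, reweighted by $|\det H|$. Before reweighting, the restriction $H_\perp$ of $H$ to $x_J^\perp$ is an $l\times(l-1)$ matrix of independent Gaussians. The weight is proportional to $|\mathbf 1\cdot\nu|\,v$, where $\nu$ is a Euclidean unit normal to the range of $H_\perp$ and $v$ is the product of its singular values. The direction $\nu$ is uniform and independent of $v$. Since $|\mathbf 1\cdot\nu|\le\sqrt l$ and $\mathbb E|\mathbf 1\cdot\nu|\ge1/\sqrt l$, probabilities are at most $l$ times those under the weight $v$ alone.

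The vector $p$ lies on the line $H_\perp^Tp=-\sigma_\perp$. Under the weight $v$, the law of this line is invariant under sign changes of the coordinates. A line meets at most $l+1$ of the $2^l$ open orthants, and (11) follows.

The product of the four bounds is at most $2N^2e^{\Lambda M}2^{-M-(1-\phi)N}$. There are at most $2^{M+(1-\phi)N}$ pairs $(I,J)$, so the powers of two cancel.

Finally, require $r=\lceil\theta N\rceil$ specified nonzero slack entries to be at most $\gamma$. Each specified row replaces a factor $e^\Lambda/2$ in condition 4 by at most $\lambda\gamma\le\gamma/2$. For the specified columns, any $j\le l-2$ coordinates of a uniform Euclidean unit vector in $\mathbb R^l$ have joint density at most $(l/2\pi)^{j/2}$. They all lie within $\gamma/\sqrt N$ of zero with probability at most $\gamma^j$. The bound therefore gains a factor $\gamma^r$. Summing over the $\binom Mr\le(e/(n\theta))^r$ choices gives (10). ∎

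### 3.4. Multiplicity of solutions

Let $\mathcal S_\eta=\{s\in\mathcal S:g(s)\ge g^\star-\eta\}$. Call a set *$d$-separated* if its points are at mutual distance at least $d$.

**Proposition 5.** *Suppose that $n_{ef}<1$ and that $g^\star\ge g_0$ whp, for a constant $g_0$ with $\Phi(g_0)>n$. Then there is $d_0>0$ such that, for every $\eta>0$ and some $c_\eta>0$, the set $\mathcal S_\eta$ whp contains a $d_0$-separated set of size at least $e^{c_\eta N}$.*

The idea is as follows. A new constraint is violated with probability at least $\Phi(g_0)$. Within a small cluster of solutions, it can then be repaired only by making it almost tight. If there were few clusters, this would give about $\Phi(g_0)M>N$ almost tight constraints, contradicting Lemma 1.

*Proof.* **Step 1: setup.** Proposition 3 gives $g^\star<0$ whp, so $g_0<0$ and $n<1/2$. Let $q_N$ be a $(1-2/N)$-quantile of $g^\star$, and put $\bar g=\min(q_N,0)-1/N$. After decreasing $g_0$ slightly, we have $g_0\le\bar g\le0$ for large $N$, and $g^\star\le\bar g+1/N$ whp. By continuity of $g$, there is a finite deterministic set $\Sigma\subset\mathcal S$ with
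$$\mathbb P\big(\max_\Sigma g>\bar g\big)\ge1/N. \tag{12}$$
Fix an order on $\Sigma$ to break ties.

Put $e_\mu(s)=(Gs)_\mu-\bar g\|s\|_1$ and $\delta=(\Phi(g_0)-n)/3$. By Lemma 1, there is $\gamma\in(0,1)$ such that whp
$$\#\{\mu:|e_\mu(s)|\le\gamma\}\le(n+\delta)M\quad\text{for all }s\in\mathcal S. \tag{13}$$

**Step 2: one constraint in a small cluster.** We claim that some $d=d(\gamma,\delta,g_0)>0$ has the following property. Take any deterministic finite list $s_1,s_2,\dots$ in $\mathcal S$ of diameter at most $2d$, and let $T$ be the first index with $e_\mu(s_T)\ge0$. Then
$$\mathbb P\big(T\text{ exists and }e_\mu(s_T)>\gamma\big)\le1-n-2\delta. \tag{14}$$

We have $\mathbb P(T=1)\le1-\Phi(g_0)=1-n-3\delta$. For $T>1$, consider
$$Z_j=\max_{i\le j}\,[e_\mu(s_i)-e_\mu(s_1)]\ge0 .$$
On the event in (14), $Z_T-Z_{T-1}>\gamma$. The Gaussian Poincaré inequality gives $\operatorname{Var}Z_j\le4d^2$. Also, for small $d$,
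$$0\le\mathbb EZ_j-\mathbb EZ_{j-1}\le\mathbb E|e_\mu(s_j)-e_\mu(s_1)|\le2d(1+|g_0|)\le\gamma/4 .$$

Choose $R>0$ with $\Phi(-R)\le\delta/2$, and let $k=\lceil4R/\gamma\rceil+1$. For $0\le r\le k$, let $j_r$ be the first index with $\mathbb EZ_j\ge r\gamma/4$, or the last index if there is none. Consecutive means $\mathbb EZ_{j_r}$ differ by at most $\gamma/2$. Outside an event of probability at most $\delta/2+64(k+1)d^2/\gamma^2$, we have
$$e_\mu(s_1)\ge-R,\qquad |Z_{j_r}-\mathbb EZ_{j_r}|<\gamma/4\quad(0\le r\le k).$$
Then either $j_k$ is the last index or $Z_{j_k}>R$, so $T\le j_k$ if $T$ exists. But consecutive $Z_{j_r}$ differ by less than $\gamma$, which excludes the jump at $T$. Taking $d$ small proves (14).

**Step 3: there are many clusters.** Let $\theta\le\gamma^2$ be the reciprocal of an integer. Split the rows into $1/\theta$ blocks of size at most $2\theta M$. For a set $\mathcal A$ of rows, put $V_{\mathcal A}(s)=\sum_{\mu\in\mathcal A}(e_\mu(s))_-^2$, and write $V$ for the sum over all rows. Each $\sqrt{V(s)}$ is a 1-Lipschitz function of the standard Gaussian matrix $\sqrt NG$. Gaussian concentration and (12) give
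$$\mathbb E\min_\Sigma V=O(\log N). \tag{15}$$

For a block $\mathcal B$, let $\Sigma_{\mathcal B}=\{s\in\Sigma:V_{\mathcal B^c}(s)\le2\theta M\}$. Put $K=\lceil e^{cN}\rceil$ with $c=\theta^4\delta^2/(12n)$. We claim that, for every large $N$, some block satisfies
$$\mathbb P(\Sigma_{\mathcal B}\text{ contains a $d$-separated set of size }K)\ge1/N. \tag{16}$$

Suppose that this fails for all blocks along a sequence of $N$. Define
$$W_{\mathcal A}(s)=\theta\,\#\{\mu\in\mathcal A:e_\mu(s)\le\gamma\}-V(s),\qquad X_{\mathcal A}=\max_\Sigma W_{\mathcal A}.$$
Let $\mathcal B$ be a block disjoint from $\mathcal A$. Condition on the rows outside $\mathcal B$, and write $\mathbb E'$ for the remaining expectation. Whp $\Sigma_{\mathcal B}$ is nonempty and can be partitioned, using only the conditioned rows, into fewer than $K$ cells $U$ of diameter at most $2d$. Call this event $\mathcal G$, and put $X^U=\max_UW_{\mathcal A}$.

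Let $s^U$ be the first maximizer in $U$. Fix $\mu\in\mathcal B$ and all other rows. List $U$ by decreasing value of $W_{\mathcal A}$ with row $\mu$ omitted. If $e_\mu(s^U)>\gamma$, then $s^U$ is the first point of this list with $e_\mu\ge0$. So (14) applies, and evaluating $W_{\mathcal A\cup\mathcal B}$ at $s^U$ gives
$$\mathbb E'X_{\mathcal A\cup\mathcal B}\ge\max_U\mathbb E'X^U+\theta(n+2\delta)|\mathcal B|. \tag{17}$$

We next exchange the maximum and the expectation. Including row $\mu\in\mathcal B$ lowers $X^U$ by an amount $0\le R_\mu\le(Gs')_\mu^2$, where $s'$ is the maximizer without that row. The second moment of $R_\mu$, given the other rows, is therefore at most 3. Reveal the rows of $\mathcal B$ one at a time. Each martingale increment of $X^U$ has the form $\mathbb ER'-R'$, conditionally on the past, with $R'\ge0$ and $\mathbb ER'^2\le3$. From $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we get
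$$\mathbb E'e^{\tau(X^U-\mathbb E'X^U)}\le e^{3\tau^2M/2}\qquad(\tau\ge0).$$
Summing over cells and optimizing $\tau$,
$$\mathbb E'\max_UX^U\le\max_U\mathbb E'X^U+\sqrt{6M\log K}. \tag{18}$$

If $\min_\Sigma V\le\theta M$, which holds whp by (15), every maximizer of $W_{\mathcal A}$ has $V\le2\theta M$. In that case $X_{\mathcal A}=\max_UX^U$. In any case, on $\mathcal G$ their difference is at most $3\theta M+V_{\mathcal B}(s_0)$, where $s_0$ is the first point of $\Sigma_{\mathcal B}$. This bound has second moment $O(N^2)$, so the expected difference is $o(N)$. Off $\mathcal G$ we use $X_{\mathcal A\cup\mathcal B}\ge X_{\mathcal A}$. With (17) and (18), we obtain
$$\mathbb EX_{\mathcal A\cup\mathcal B}\ge\mathbb EX_{\mathcal A}+\theta(n+2\delta)|\mathcal B|-\sqrt{6M\log K}-o(N).$$

Start from $\mathcal A=\emptyset$, use (15), and add the blocks in turn:
$$\mathbb EX_{\{1,\dots,M\}}\ge\theta M\big(n+2\delta-\delta/\sqrt2\big)-o(N).$$
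Since $\theta\le\gamma^2$, each row contributes at most $\theta\,1\{|e_\mu|\le\gamma\}$ to $W_{\{1,\dots,M\}}$. By (13), the same expectation is at most $\theta M(n+\delta)+o(N)$. This contradiction proves (16).

**Step 4: exact solutions.** The $K$ points in (16) can be chosen independently of the rows in $\mathcal B$, so each has $\mathbb E'V_{\mathcal B}\le2\theta M$. By Markov's inequality, with probability at least $1/(2N)$ there is a $d$-separated subset of $\Sigma$ of size $\lceil K/2\rceil$ on which $V\le10\theta M$. The minimum over such subsets of $\max\sqrt V$ is 1-Lipschitz in $\sqrt NG$. By concentration, whp there is one on which $V\le11\theta M$.

Lemma 2 moves each of its points by at most $C\sqrt\theta$, to a point $s'$ with
$$\min_\mu(Gs')_\mu\ge\bar g\|s'\|_1-C\sqrt\theta, \tag{19}$$
where $C$ does not depend on $\theta$.

It remains to bound $\|s'\|_1$ from below. Since $n<1/2=A_2(0)$, we can choose $c_0>0$ with $A_2(-c_0)>n$. Whp no admissible pair has $y\ge-c_0\mathbf 1$, because then $\|y-\xi\|^2\ge A_2(-c_0)/n-o(1)$, whereas $\|h\|\to1$. By (7), whp $\min_\mu(Gs')_\mu\le-c_0\|s'\|$ for all $s'\in\mathcal C$.

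For small $\theta$, (19) now gives $\|s'\|_1\ge c_0/(2|g_0|)$, and hence $g(s')\ge g^\star-C\sqrt\theta$. Choose $\theta$ small in terms of $\eta$ and $d$, and normalize the points. The proposition follows with $d_0=d/2$. ∎

## 4. Results

The lower bounds come from the following statement, proved in the Appendix. Let $f=(f_{rev},f_{irr})$ be a pair of Lipschitz functions with $f_{irr}\ge0$. Averages of $f$ are over a standard normal argument and over the two types, with weights $\phi$ and $1-\phi$. Averages of $P$ are over a standard normal argument.

**Proposition 6.** *Let $t\in\mathbb R$, and let $P$ be Lipschitz with $P(x)\ge(t-x)_+$. Suppose that $\mathbb Ef'>0$ and*
$$\mathbb Ef^2\,\mathbb EP^2=n(\mathbb Ef')^2\ge\mathbb Ef'^2\,\mathbb EP'^2. \tag{20}$$
*For every $\eta>0$, a polynomial-time algorithm whp finds $s\in\mathcal C$ with*
$$g(s)\ge t\sqrt{\mathbb Ef^2}\big/\mathbb E|f|-\eta .$$

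We first determine where the RS formula is valid.

**Theorem 1.** *Let $0<\phi\le1$. If $n_{ef}\ge1$, then $g^\star\to g_{RS}$ in probability. If $n_{ef}<1$, there is $\eta=\eta(n,\phi)>0$ such that $g^\star\le g_{RS}-\eta$ whp.*

*Proof.* Let $n_{ef}\ge1$, so that $z\le0$. The functions
$$f_{irr}(h)=(h+z)_+,\qquad f_{rev}(h)=\operatorname{sign}(h)(|h|+z)_+,\qquad P(x)=(\kappa-x)_+ \tag{21}$$
are Lipschitz. By (4) and $D=B_0$, all three members of (20) equal $nD^2$. Propositions 3 and 6 give matching bounds.

Let $n_{ef}<1$, and suppose that $s\in\mathcal S$ has $g(s)\ge g_{RS}-\eta$. Consider the small slack entries in Proposition 3(b). Let $I$ be the rows among them and $J$ the columns not among them. Then $|I|\ge|J|+3\Theta N/4$, and
$$\|s_J\|^2\ge1-C\eta,\qquad \|G_{IJ}s_J-\min_\mu(Gs)_\mu\mathbf 1\|\le C\sqrt\eta .$$
For small $\eta$, this contradicts Lemma 1. ∎

Next we measure the error. On the expanding side, $g_{RS}$ is analytic in $n$ up to the transition. Let $g_{an}$ be its analytic continuation across the transition, which is constructed in the proof below.

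**Theorem 2.** *For each $0<\phi\le1$ there are $\epsilon_0,c,C>0$ such that, for each fixed $\epsilon=1-n_{ef}\in(0,\epsilon_0)$, whp*
$$c\epsilon^3\le g_{RS}-g^\star\le C\epsilon^3,\qquad c\epsilon^3\le g_{an}-g^\star\le C\epsilon^3. \tag{22}$$
*A polynomial-time algorithm whp finds $s\in\mathcal C$ with $g(s)\ge g^\star-C\epsilon^3$.*

*Proof.* By (5), the quantities $z$, $|\kappa|$, $|g_{RS}|$ and $\Theta$ are all of exact order $\epsilon$.

*The error is at least cubic.* Apply Proposition 4 with $\Lambda=2|g_{RS}|$, $\theta=\Theta/4$ and $\gamma=c_1\theta$. Since $\Lambda/\theta$ is bounded, a small $c_1$ independent of $\epsilon$ makes (10) vanish as $N\to\infty$. Also $g^\star<0$ whp.

Suppose that $g^\star\ge g_{RS}-\eta$, where $\eta\le|g_{RS}|$. For the optimizer in Proposition 4, at least $\Theta N/2$ of the $\lceil(1+3\Theta/4)N\rceil$ smallest slack entries exceed $\gamma$. Proposition 3(b) then gives $\Theta\gamma^2/2\le C\eta$. This is false for $\eta=c\epsilon^3$ with $c$ small.

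*The error is at most cubic.* For $z>0$, the function $f_{rev}$ in (21) has a jump. Keep $f_{irr}$, and use instead
$$f_{rev}(h)=h+\max\{-z,\min(h,z)\},\qquad P(x)=\max\Big\{0,\ \frac{t-x+16z}2,\ t-x\Big\}.$$
The change in $f_{rev}$ is confined to $|h|<z$, where both versions are $O(z)$. Using $\mathbb Ef'=\mathbb E[hf]$, we find
$$\mathbb Ef^2=B_2+O(z^3),\quad \mathbb Ef'=D+O(z^3),\quad \mathbb E|f|=B_1+O(z^2),\quad \mathbb Ef'^2\le D+3z .$$
Similarly $\mathbb EP^2=A_2(t)+O(z^3)$. Since $A_2(\kappa)B_2=nD^2$ and $A_2'(0)>0$, the equality in (20) holds at some $t=\kappa+O(z^3)$. For this $t$,
$$\mathbb EP'^2=\tfrac34\Phi(t-16z)+\tfrac14\Phi(t+16z)=A_0-8\lambda z+O(z^2).$$
As $nD^2=A_0D$, it follows that
$$\mathbb Ef'^2\,\mathbb EP'^2-n(\mathbb Ef')^2\le(3A_0-8\lambda D)z+O(z^2).$$
This is negative for small $z$, because $A_0\le1/2\le D$ and $8\lambda>3$. Proposition 6 gives a solution with $g(s)\ge g_{RS}-C\epsilon^3$. The $O(z^2)$ error in $\mathbb E|f|$ costs only $O(z^3)$, since it is multiplied by $t=O(z)$.

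*The analytic branch.* For $z\le0$ we have $B_2(z)=(1+\phi)A_2(z)$. Let $\mathcal F_{an}$ be (3) with this expression used for all $z$. At the transition, $\partial_g\mathcal F_{an}=-m\omega<0$, the gradient in $(z,m)$ vanishes, and the Hessian in $(z,m)$ has determinant $-1$. The system $\mathcal F_{an}=\partial_z\mathcal F_{an}=\partial_m\mathcal F_{an}=0$ thus has an invertible Jacobian. Its local analytic solution defines $g_{an}$.

For $z>0$,
$$(1+\phi)A_2(z)-B_2(z)=2\phi\,\mathbb E[(\xi+z)^2;\,-z<\xi<0]=\tfrac23\phi\lambda z^3+O(z^5).$$
At the RS solution, therefore, $\mathcal F_{an}=c_2z^3+O(z^4)$ with $c_2>0$, while $\partial_z\mathcal F_{an}=O(z^2)$ and $\partial_m\mathcal F_{an}=0$. So the two solutions differ by $O(z^2)$. Expanding $\mathcal F_{an}$ around the analytic one gives
$$c_2z^3=|\partial_g\mathcal F_{an}|\,(g_{an}-g_{RS})+O(z^4).$$
Thus $g_{an}-g_{RS}$ is positive and of exact order $\epsilon^3$, which completes (22). ∎

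The growth rate therefore follows the expanding branch through second order in $\epsilon$ and departs from it at third order. The term "second-order" in [3] refers to a different quantity, the fraction of inactive reversible reactions. Since the RS error is as large as the singular term, the RS formula does not give the correct critical amplitude.

Finally, we describe the set $\mathcal S_\eta$ of normalized flux vectors within $\eta$ of the optimal rate.

**Theorem 3.** *(a) If $n_{ef}>1$, then for each small $\eta>0$ the diameter of $\mathcal S_\eta$ is whp at most $C\eta^{1/4}$, with $C=C(n,\phi)$.*

*(b) If $\phi=1$ and $1/3\le n_{ef}<1$, there is $d_0=d_0(n)>0$ with the following property. For every $\eta>0$ there is $c_\eta>0$ such that, whp, $\mathcal S_\eta$ contains at least $e^{c_\eta N}$ points at mutual distance at least $d_0$.*

*Proof.* (a) By Theorem 1, whp any $s,s'\in\mathcal S_\eta$ have rate at least $g_{RS}-2\eta>0$. So does $v=s+s'$, since $\|v\|_1\le\|s\|_1+\|s'\|_1$. Apply Proposition 3(a) to $s$, $s'$ and $v/\|v\|$:
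$$(\kappa+C\sqrt\eta)\|v\|\ge\min_\mu(Gv)_\mu\ge2(\kappa-C\sqrt\eta).$$
As $\kappa>0$, we get $\|s-s'\|^2=4-\|v\|^2\le C\sqrt\eta$.

(b) Since $\Phi(-1)<1/6\le n<1/2$, we can write $n=\Phi(-\beta)$ with $0<\beta<1$. Take $f(h)=h$ and $P(x)=a+(-\beta-x)_+$. Then
$$\mathbb EP'^2=n,\qquad \mathbb EP^2=n+a^2-(\beta-2a)A_1(-\beta).$$
We have $A_1(-\beta)\ge A_1(-1)>0.08$. At $a=0.21\beta$, this gives $\mathbb EP^2-n\le(0.0441-0.0464)\beta<0$. Hence $\mathbb EP^2=n$ at some larger $a$, and Proposition 6 applies with $t=-0.79\beta$. Since $0.79\sqrt{\pi/2}<0.995$, whp $g^\star\ge g_0:=-0.995\beta$. Now $\Phi(g_0)>n$, and Proposition 5 applies. ∎

The distance $d_0$ does not depend on $\eta$. In this range, the solution space therefore does not shrink to a point when $N\to\infty$ and then $g\to g^\star$.

## 5. Outlook

Any positive fraction of reversible reactions makes the RS growth rate wrong throughout the contracting phase. The cause is visible in (2): the jump of the reversible fluxes at zero requires $\Theta N$ more tight constraints than there are variables. Near the transition, opening order $\epsilon N$ of them by an amount of order $\epsilon$ costs order $\epsilon^3$.

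Several questions remain. We have not obtained an exact formula for $g^\star$ in the contracting phase, proved that it converges there, or found the coefficient of $\epsilon^3$. The methods of [9, 10] are natural candidates for these problems. Proposition 5 holds for all $\phi>0$, but we have verified its hypothesis only in the range of Theorem 3(b). The separated solutions are not shown to lie in different connected components. Finally, the proofs use Gaussian coefficients.

## Appendix. Algorithm to approach $g^\star$

We prove Proposition 6. The iteration is approximate message passing, and the convergence argument is Bolthausen's [15]. El Alaoui and Sellke [16] used message passing followed by convex rounding for the negative spherical perceptron.

Rescale $f$ so that $\mathbb Ef^2=1$. Put $b=\mathbb Ef'$, $F=P/b$ and $b'=\mathbb EF'/n$.

1. Draw a standard Gaussian $h^0\in\mathbb R^N$ independently of $G$, and set $p^{-1}=0$.
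2. For $j=0,\dots,k$, with functions applied coordinatewise, compute
$$s^j=f(h^j),\qquad \xi^j=Gs^j-bp^{j-1},\qquad p^j=F(\xi^j),\qquad h^{j+1}=G^Tp^j-b's^j .$$
3. Return the point $s\in\mathcal C$ nearest to $s^k$ that satisfies $Gs\ge(t-C\delta_k)\mathbf 1$. Here $\delta_k=\|(t\mathbf 1-Gs^k)_+\|$, and $C$ is the constant of Lemma 2.

We use the state evolution theorem [17]. For fixed $k$ and Lipschitz $f,F$, the empirical laws of $(h^0_i,\dots,h^k_i)$ and $(\xi^0_\mu,\dots,\xi^k_\mu)$ converge in probability, with their second moments, to centered Gaussian laws. The first limit is the same for both reaction types, and in it $h^0$ is independent of the later iterates. The covariances satisfy
$$\mathbb E\xi^i\xi^j=\mathbb Ef(h^i)f(h^j),\qquad \mathbb Eh^{i+1}h^{j+1}=\frac1n\mathbb EF(\xi^i)F(\xi^j).$$

By the equality in (20), all variances equal one. The correlations $q_j=\mathbb Eh^jh^{j+1}$ obey $q_0=0$ and $q_{j+1}=\psi(q_j)$, where $\psi$ is the composition of the two covariance maps. Hermite expansion shows that $\psi$ is a power series with nonnegative coefficients, and
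$$\psi(0)\ge\frac{(\mathbb EF)^2}n>0,\qquad \psi(1)=1,\qquad \psi'(1)=\frac{\mathbb Ef'^2\,\mathbb EP'^2}{nb^2}\le1 .$$
Such a function is either affine or strictly convex, and in both cases $\psi(q)>q$ on $[0,1)$. Hence $q_j\uparrow1$. It follows that $\|\xi^k-\xi^{k-1}\|\to0$ as $N\to\infty$ and then $k\to\infty$.

Since $x+P(x)\ge t$,
$$Gs^k=\xi^k+P(\xi^{k-1})\ge t\mathbf 1+\xi^k-\xi^{k-1}.$$
So $\delta_k$ is whp as small as we wish for a large fixed $k$. By Lemma 2, step 3 is feasible and moves $s^k$ by at most $C\delta_k$. Since $\|s^k\|_1\to\mathbb E|f|>0$, the output has $g(s)\ge t/\mathbb E|f|-\eta$ whp. The cost is a fixed number of matrix–vector products and one convex quadratic program. ∎

## References

[1] J. von Neumann, *Rev. Econ. Stud.* **13** (1945) 1.

[2] A. De Martino and M. Marsili, Typical properties of optimal growth in the Von Neumann expanding model for large random economies, arXiv:physics/0507032.

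[3] A. De Martino, M. Figliuzzi and M. Marsili, One way to grow, many ways to shrink: the reversible Von Neumann expanding model, arXiv:1006.1279.

[4] A. De Martino, E. Marinari and A. Romualdi, Von Neumann's growth model: statistical mechanics and biological applications, arXiv:1205.2769.

[5] M. Stojnic, Another look at the Gardner problem (2013); Negative spherical perceptron, arXiv:1306.3980.

[6] T. Liang and P. Sur, *Ann. Statist.* **50** (2022) 1669.

[7] A. Montanari, Y. Zhong and K. Zhou, Tractability from overparametrization: the example of the negative perceptron, arXiv:2110.15824.

[8] S. Franz and G. Parisi, *J. Phys. A* **49** (2016) 145001; S. Franz, G. Parisi, M. Sevelev, P. Urbani and F. Zamponi, *SciPost Phys.* **2** (2017) 019.

[9] OpenAI, The free energy of the Ising random perceptron; The free energy of the spherical random perceptron; Microscopic jamming in the negative spherical perceptron, preprints (2026), github.com/openai/math.

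[10] H.-B. Chen and J.-C. Mourrat, On Hamilton–Jacobi equations and perceptron models, arXiv:2611.20870.

[11] D. Bosch, A matrix Gordon inequality for non-convex min-max problems via nested Gibbs measures, arXiv:2612.20278.

[12] S. Chatterjee, *Superconcentration and Related Topics* (Springer, 2014); J. Ding, R. Eldan and A. Zhai, *Ann. Probab.* **43** (2015) 3468; A. Auffinger and W.-K. Chen, arXiv:1702.08906.

[13] Yu. Lyubarskii and R. Vershynin, *IEEE Trans. Inform. Theory* **56** (2010) 3491.

[14] Y. Gordon, *Lecture Notes in Math.* **1317** (1988) 84; C. Thrampoulidis, S. Oymak and B. Hassibi, *Proc. COLT* (2015) 1683; for the form with additional variables, L. Miolane and A. Montanari, *Ann. Statist.* **49** (2021) 2313.

[15] E. Bolthausen, *Commun. Math. Phys.* **325** (2014) 333.

[16] A. El Alaoui and M. Sellke, Algorithmic pure states for the negative spherical perceptron, arXiv:2010.15811.

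[17] M. Bayati and A. Montanari, *IEEE Trans. Inform. Theory* **57** (2011) 764; R. Berthier, A. Montanari and P.-M. Nguyen, *Inf. Inference* **9** (2020) 33.
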